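\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\title{The PV Spectral Sequence of a Tiling Space\\ without Inverse Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{{\rm id}}
\newcommand{\qed}{\hfill $\Box$}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Consider a tiling of $\RM^d$ with finite local complexity. Savinien and
Bellissard showed that the $K$-theory of its $C^\ast$-algebra is the limit of a
spectral sequence whose page-$2$ is the PV cohomology of the tiling, and that
this cohomology is the \v{C}ech cohomology of the hull. A short proof of both
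results is given. The hull is itself a $\Delta$-complex, once the set of its
$n$-simplices is allowed to be a compact space, and the PV complex is page-$1$
of its filtration by skeleta. No approximation of the hull is used, and neither
aperiodicity nor repetitivity is needed.
\end{abstract}


\section{Main Results}
\label{sec-main}

Throughout, $\Tt$ is a tiling of $\RM^d$ with finite local complexity whose
tiles are compatible finite $\Delta$-complexes (definition \ref{def-tiling}),
and $\Omega$ is its hull (definition \ref{def-hull}). Each cell carries a
puncture. The tilings of $\Omega$ in which an $n$-cell is punctured at the
origin form a compact set $\Xi_\Delta^n$, and the union of these sets is the
$\Delta$-transversal $\Xi_\Delta$ (definition \ref{def-trans}). The PV complex
(definition \ref{def-PV}) consists of the groups $C(\Xi_\Delta^n,\ZM)$, with a
differential read off from the prototile space $\Bb_0$. The hull is filtered by
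its skeleta
\[
\Omega^0\subset\Omega^1\subset\cdots\subset\Omega^d=\Omega\,,
\]
where $\Omega^n$ consists of the tilings in which the origin lies on a cell of
dimension at most $n$.

\begin{theo}
\label{thm-SS}
In the $K$-theory spectral sequence of this filtration, the row
$(E_1^{\ast s},d_1)$ is isomorphic to the PV complex for $s$ even and vanishes
for $s$ odd. Consequently
\[
E_2^{rs}\cong H^r_{PV}\bigl(\Bb_0;K^s(\Xi_\Delta)\bigr)
\;\Rightarrow\; K_{r+s+d}\bigl(C(\Omega)\rtimes\RM^d\bigr)\,.
\]
\end{theo}

\begin{theo}
\label{thm-Cech}
For every $r$, \
$H^r_{PV}\bigl(\Bb_0;C(\Xi_\Delta,\ZM)\bigr)\cong\check{H}^r(\Omega;\ZM)$.
\end{theo}

These results are due to Savinien and Bellissard \cite[Theorems 1, 6, 7]{SB09},
who assume in addition that $\Tt$ is aperiodic and repetitive. They use the same
filtration and announce the description of page-$1$, but they leave that
description unproved as too technical. They reach page-$2$ indirectly, in four
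stages. The hull is shown to be an inverse limit of finite complexes built from
collared patches. The spectral sequence is shown to be a direct limit of
spectral sequences for these complexes. Each of those is identified with an
Atiyah-Hirzebruch spectral sequence, whose page-$2$ is known. Finally the PV
complex is identified with a direct limit of simplicial cochain complexes.

The proof below computes page-$1$ directly. Moving the origin inside a cell
defines maps
\[
c_n:\Xi_\Delta^n\times\Delta^n\longrightarrow\Omega\,,
\]
which satisfy the axioms for the characteristic maps of a $\Delta$-complex
(proposition \ref{prop-hull}). The differential $d_1$ can therefore be computed
on one standard simplex (proposition \ref{prop-d1}). This is the computation
that underlies the Atiyah-Hirzebruch spectral sequence of a finite complex, and
it is no longer when the simplices depend on a compact parameter. The finite
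complexes, the limits and the comparisons between spectral sequences all become
unnecessary. The same computation in \v{C}ech cohomology gives theorem
\ref{thm-Cech}.

The proof consists of lemma \ref{lem-trans} and section \ref{sec-proof}. Besides
the standard description of the hull, it uses only the general facts stated in
section \ref{sec-app}: the formal properties of $K$-theory and of \v{C}ech
cohomology, the spectral sequence of a finite filtration, and the Thom-Connes
isomorphism.


\section{Historic Background}
\label{sec-hist}

Atiyah and Hirzebruch \cite{AH61} related the $K$-theory of a finite complex to
its cohomology by filtering it by skeleta. Segal \cite[\S 5]{Se68} extended the
construction to realizations of simplicial spaces, and obtained from it a
version for compact spaces with \v{C}ech cohomology on page-$2$. Proposition
\ref{prop-d1} is a form of Segal's result for compact spaces and without
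degeneracies. Its statement is not new, and it is proved in full here. The
methods of that proof are also classical: reduction to a standard simplex by
naturality, as in \cite[Chapter III]{ES52}, and the use of $d_1\circ d_1=0$ to
find signs, as is done for incidence numbers in a regular cell complex.

For a crossed product by $\ZM$, the $K$-groups are given by the
Pimsner-Voiculescu exact sequence \cite{PV80}. For $\ZM^d$ this is replaced by a
case of Kasparov's spectral sequence \cite{Ka88}, which Forrest and Hunton
\cite{FH99} studied for actions on the Cantor set. Barlak \cite{Ba15} gave a
complete identification of its page-$1$ by restricting to subactions. His
argument is the closest analogue, for mapping tori, of the one given here.

For tilings, the usual approach has been through inverse limits. It was
introduced by Anderson and Putnam \cite{AP98} for substitutions, and extended by
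G\"ahler (see \cite{Sa03}) and by Bellissard, Benedetti and Gambaudo
\cite{BBG06}. The decomposition of the hull into boxes in \cite{BBG06} is the
geometric idea behind the maps $c_n$. After \cite{SB09}, Boulmezaoud and
Kellendonk \cite{BK10} reproved theorem \ref{thm-Cech} with G\"ahler's
complexes. They also identified the PV complex with Sadun's complex of pattern
equivariant cochains \cite{Sa07} (see also \cite[\S 1.4]{Sa15}). Combining their
work with Segal's spectral sequence for compact spaces is the shortest route to
page-$2$ in theorem \ref{thm-SS} that I have found in the literature. That route
still requires the inverse limit theorem and the comparison of cochains in the
limit, in addition to a computation like proposition \ref{prop-d1}. Another
route goes through the spectral sequence of Proietti and Yamashita \cite{PY22}
for ample groupoids, which rests on the Baum-Connes conjecture. The contribution
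of the present paper is to apply the simplicial computation to the hull itself,
where it yields the PV complex at once.


\section{A Mathematical Reminder}
\label{sec-rem}

Let $\Delta^n$ be the standard simplex, with vertices $0,\dots,n$ and barycenter
$b_n$. Let $\delta_i:\Delta^{n-1}\to\Delta^n$ be the order preserving affine
inclusion that omits the vertex $i$. Points of
$\Delta^n\setminus\partial\Delta^n$ are called {\em interior}, with
$\partial\Delta^0=\emptyset$.

\subsection{Tilings and their hulls}

\begin{defini}
\label{def-tiling}
A {\rm tile} is a subset of $\RM^d$ homeomorphic to the closed unit ball and
endowed with a finite $\Delta$-complex structure {\rm \cite[\S 2.1]{Ha02}}. A
{\rm tiling} $\omega$ is a locally finite cover of $\RM^d$ by tiles with
disjoint interiors, any two of which meet in a common subcomplex. The
characteristic maps $e:\Delta^n\to\RM^d$ of its tiles are its {\rm $n$-cells},
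and $e(b_n)$ is the {\rm puncture} of $e$.

Let $[\omega]_R$ be the set of tiles of $\omega$ that meet the closed ball of
radius $R$ about the origin. The tiling $\Tt$ has {\rm finite local complexity}
if, for each $R$, the sets $[\Tt-x]_R$, $x\in\RM^d$, fall into finitely many
translation classes.
\end{defini}

Tiles are always translated and compared together with their cells, which need
not be affine. The cells of a tiling have two properties:
\begin{enumerate}[(a)]
\item every point of $\RM^d$ equals $e(u)$ for exactly one pair consisting of a
cell $e$ and an interior point $u$ of its simplex;
\item if $e$ is an $n$-cell with $n\ge1$, then each $e\delta_i$ is an
$(n-1)$-cell.
\end{enumerate}

\begin{defini}
\label{def-hull}
The {\rm hull} $\Omega$ is the set of tilings all of whose finite sets of tiles
occur in $\Tt$ up to translation. A sequence $\omega_k$ converges to $\omega$ if
there are vectors $v_k\to0$ such that, for each $R$, the equality
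$[\omega_k-v_k]_R=[\omega]_R$ holds for all large $k$.
\end{defini}

This is the usual description of the orbit closure of $\Tt$. It is a compact
metrizable space on which $\RM^d$ acts continuously by translation
\cite[Chapter 1]{Sa08}.

\subsection{Prototile space and transversal}

The {\em prototile space} $\Bb_0$ is the finite $\Delta$-complex obtained by
taking one tile from each translation class and identifying cells that have
coinciding copies in $\Tt$. Each cell of a tiling in $\Omega$ thus has a
{\em type}, which is a simplex of $\Bb_0$ and is determined by any tile
containing the cell. Cells of the same type are translates of one another.

\begin{defini}
\label{def-trans}
For $0\le n\le d$, let $\Xi_\Delta^n$ be the set of $\xi\in\Omega$ having an
$n$-cell punctured at the origin. This cell is unique by {\rm (a)} and is
denoted $e_\xi$. The {\rm $\Delta$-transversal} $\Xi_\Delta$ is the disjoint
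union of the $\Xi_\Delta^n$. The {\rm acceptance zone} $\Xi_\Delta(\sigma)$ of
an $n$-simplex $\sigma$ of $\Bb_0$ is the set of $\xi\in\Xi_\Delta^n$ for which
$e_\xi$ has type $\sigma$.
\end{defini}

The following fact is well known.

\begin{lemma}
\label{lem-trans}
The space $\Xi_\Delta^n$ is compact and totally disconnected. The cell $e_\xi$
and its type are locally constant functions of $\xi\in\Xi_\Delta^n$.
\end{lemma}

{\it Proof.} Let $\xi_k\in\Xi_\Delta^n$ converge to $\omega\in\Omega$, with
$v_k$ as in definition \ref{def-hull}. For large $k$, the point $-v_k$ is the
puncture of an $n$-cell of $\omega$. A bounded set contains only finitely many
punctures of $\omega$, so $v_k=0$ for large $k$. Hence $\Xi_\Delta^n$ is closed,
and each function $\xi\mapsto[\xi]_R$ is locally constant on it. These functions
separate points, and they determine $e_\xi$ and its type. \qed


\section{Cohomology of Tiling Spaces}
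\label{sec-coho}

\subsection{The PV cohomology}

Let $\sigma$ be an $n$-simplex of $\Bb_0$, with $n\ge1$, and let $e$ be a cell
of that type. The vector
\[
x_{\sigma,i}=e(\delta_i b_{n-1})-e(b_n)
\]
from the puncture of $e$ to that of its $i$-th face depends only on $\sigma$ and
$i$. Define
$\theta_{\sigma,i}:C(\Xi_\Delta^{n-1},\ZM)\to C(\Xi_\Delta^n,\ZM)$ by
\[
\theta_{\sigma,i}f(\xi)=
\begin{cases}
f(\xi-x_{\sigma,i}) & \text{if } \xi\in\Xi_\Delta(\sigma)\,,\\
0 & \text{otherwise.}
\end{cases}
\]

\begin{defini}
\label{def-PV}
The {\rm PV complex} has the groups $C(\Xi_\Delta^n,\ZM)$, $0\le n\le d$, and
the differential
\[
d_{PV}=\sum_{\sigma}\sum_{i=0}^n(-1)^i\,\theta_{\sigma,i}\;:\;
C(\Xi_\Delta^{n-1},\ZM)\longrightarrow C(\Xi_\Delta^n,\ZM)\,,
\]
where $\sigma$ runs over the $n$-simplices of $\Bb_0$. Its cohomology is denoted
$H^\ast_{PV}\bigl(\Bb_0;C(\Xi_\Delta,\ZM)\bigr)$.
\end{defini}

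Since $K^s(\Xi_\Delta)$ is $C(\Xi_\Delta,\ZM)$ for $s$ even and $0$ for $s$ odd,
the notation $H^\ast_{PV}\bigl(\Bb_0;K^s(\Xi_\Delta)\bigr)$ stands for this
cohomology when $s$ is even and for $0$ when $s$ is odd.

\begin{rem}
{\em This is the complex of \cite[\S 4.2]{SB09}, written with the conventions of
\cite{BK10}. The operators are indexed by $i$ because two faces of a simplex of
$\Bb_0$ may coincide. The direction of the translation is the one that carries
the acceptance zone of $\sigma$ into that of its face, as the relations between
these operators in \cite{SB09} require.}
\end{rem}

\subsection{An example: dimension one}

Take the tiles as $1$-cells, oriented from left to right. Moving the origin to
the left end of its tile identifies $\Xi_\Delta^1$ with $\Xi_\Delta^0$. Then
$d_{PV}f=f\circ S-f$, where $S$ moves the origin to the next vertex on the
right. Theorem \ref{thm-SS} says that $K_1(C(\Omega)\rtimes\RM)$ and
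$K_0(C(\Omega)\rtimes\RM)$ are the kernel and the cokernel of this map, in
agreement with \cite{PV80}.


\section{Proof of theorems \ref{thm-SS} and \ref{thm-Cech}}
\label{sec-proof}

The theorems follow from two propositions, one geometric and one cohomological.
Both use the definition of a $\Delta$-complex with its index sets replaced by
compact spaces. All compact spaces are taken to be metrizable.

\begin{defini}
\label{def-structure}
A {\rm compact $\Delta$-structure} on a compact space $Y$ consists of compact
spaces $X_0,\dots,X_N$ and continuous maps
\[
c_n:X_n\times\Delta^n\to Y\,,\qquad
\partial_i:X_n\to X_{n-1}\quad(n\ge1,\ 0\le i\le n)\,,
\]
such that
\begin{enumerate}[(i)]
\item every point of $Y$ equals $c_n(x,u)$ for exactly one triple $(n,x,u)$ with
$u$ interior;
\item $c_n(x,\delta_iu)=c_{n-1}(\partial_ix,u)$ for all $x\in X_n$ and
$u\in\Delta^{n-1}$.
\end{enumerate}
Its {\rm $n$-skeleton} $Y^n$ is the union of the images of the $c_k$ with
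$k\le n$.
\end{defini}

\begin{proposi}
\label{prop-hull}
The hull has a compact $\Delta$-structure with $X_n=\Xi_\Delta^n$ and skeleta
$\Omega^n$, for which $d_{PV}=\sum_i(-1)^i\partial_i^\ast$.
\end{proposi}

\begin{proposi}
\label{prop-d1}
Let $h$ be a cohomology theory in the sense of section \ref{sec-app}, and let
$Y$ have a compact $\Delta$-structure. In the spectral sequence of the
filtration by skeleta there are isomorphisms $E_1^{ns}\cong h^s(X_n)$ under
which $d_1=\sum_i(-1)^i\partial_i^\ast$.
\end{proposi}

\subsection{Proof of proposition \ref{prop-hull}}

For $\xi\in\Xi_\Delta^n$ put
\[
c_n(\xi,u)=\xi-e_\xi(u)\,,\qquad
\partial_i\xi=\xi-e_\xi(\delta_ib_{n-1})\,.
\]
By (b), $\partial_i\xi$ lies in $\Xi_\Delta^{n-1}$. Both maps are continuous by
lemma \ref{lem-trans}. If $e$ is an $n$-cell of $\omega\in\Omega$, then
$\omega-e(b_n)$ lies in $\Xi_\Delta^n$, and its cell at the origin is
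$e-e(b_n)$. Therefore
\begin{equation}
\label{eq-move}
c_n\bigl(\omega-e(b_n),u\bigr)=\omega-e(u)\,.
\end{equation}
Applied to the cell $e_\xi\delta_i$ of $\xi$, this gives (ii).

Given $\omega$, write $0=e(u)$ as in (a). By \eqref{eq-move}, $\omega$ has a
representation as in (i). Conversely, suppose that $\omega=c_n(\xi,u)$ with $u$
interior. Then $e=e_\xi-e_\xi(u)$ is an $n$-cell of $\omega$ with $e(u)=0$, and
$\xi=\omega-e(b_n)$. By (a), $\omega$ determines $n$, $e$ and $u$, and hence
$\xi$. This proves (i), and it shows that the skeleta are the $\Omega^n$.

Finally, $\xi-x_{\sigma,i}=\partial_i\xi$ for $\xi\in\Xi_\Delta(\sigma)$. The
acceptance zones partition $\Xi_\Delta^n$, so
$\sum_\sigma\theta_{\sigma,i}f=f\circ\partial_i$. \qed

\subsection{Proof of proposition \ref{prop-d1}}

Fix $s$. For a compact space $X$ put
\[
G_n(X)=h^{n+s}\bigl(X\times\Delta^n,\,X\times\partial\Delta^n\bigr)\,.
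\]
This is a contravariant functor of $X$, and $G_0(X)=h^s(X)$.

{\it Step 1: the groups.} By repeated use of (ii), every point of $Y^n$ has the
form $c_k(x,u)$ with $k\le n$ and $u$ interior. Thus $c_n$ maps
$X_n\times\partial\Delta^n$ into $Y^{n-1}$ and, by (i), maps the rest of
$X_n\times\Delta^n$ bijectively onto $Y^n\setminus Y^{n-1}$. By excision,
\begin{equation}
\label{eq-E1}
c_n^\ast:\;E_1^{ns}=h^{n+s}(Y^n,Y^{n-1})\longrightarrow G_n(X_n)
\end{equation}
is an isomorphism. It is treated as an identification in what follows.

{\it Step 2: reduction to a simplex.} For any compact $X$, the space
$X\times\Delta^n$ has a compact $\Delta$-structure whose $r$-th parameter space
is a disjoint union of copies of $X$, one for each $r$-face
$\phi:\Delta^r\to\Delta^n$. The maps are $c_r((x,\phi),u)=(x,\phi(u))$ and
$\partial_i(x,\phi)=(x,\phi\delta_i)$. By \eqref{eq-E1}, its last differential
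$d_1$ is a map $\bigoplus_{i=0}^nG_{n-1}(X)\to G_n(X)$, where the $i$-th summand
belongs to the face $\delta_i$. Denote its components by
\[
\eps_{n,i}:G_{n-1}(X)\longrightarrow G_n(X)\,.
\]
They are natural in $X$, since $d_1$ is natural.

Now return to $Y$. By (ii), the map $c_n:X_n\times\Delta^n\to Y$ preserves
skeleta, so it commutes with $d_1$. On $E_1^{ns}$ it induces the identity of
$G_n(X_n)$. On $E_1^{n-1,s}$ it induces
$a\mapsto(\partial_0^\ast a,\dots,\partial_n^\ast a)$, because
$c_n\circ(\id\times\delta_i)=c_{n-1}\circ(\partial_i\times\id)$. Hence, for
every compact $\Delta$-structure,
\begin{equation}
\label{eq-d1}
d_1=\sum_{i=0}^n\eps_{n,i}\,\partial_i^\ast\;:\;
G_{n-1}(X_{n-1})\longrightarrow G_n(X_n)\,.
\end{equation}

{\it Step 3: $\eps_{n,0}$ is an isomorphism.} Let $\Lambda\subset\Delta^n$ be
the union of the faces $\delta_1,\dots,\delta_n$. It contains the
$(n-2)$-skeleton. By excision, $\id\times\delta_0$ identifies
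$h^{n-1+s}(X\times\partial\Delta^n,X\times\Lambda)$ with $G_{n-1}(X)$. The
natural map from this group to $E_1^{n-1,s}(X\times\Delta^n)$ is the inclusion
of the summand $i=0$, because the other faces lie in $\Lambda$. So $\eps_{n,0}$
is the coboundary of the triple
\[
\bigl(X\times\Delta^n,\;X\times\partial\Delta^n,\;X\times\Lambda\bigr)\,.
\]
Since $\Lambda$ is a deformation retract of $\Delta^n$, the groups
$h^\ast(X\times\Delta^n,X\times\Lambda)$ vanish, and this coboundary is
bijective.

{\it Step 4: $\eps_{n,i}=(-1)^i\eps_{n,0}$.} The proof is by induction on $n$.
For $n=1$, the differential is the coboundary of the pair
$(X\times\Delta^1,X\times\partial\Delta^1)$. For $a\in h^s(X)$, the class
$(a,a)$ extends to $X\times\Delta^1$, so $\eps_{1,0}a+\eps_{1,1}a=0$.

Let $n\ge2$ and $1\le i\le n$. The $(n-2)$-face of $\Delta^n$ that omits the
vertices $0$ and $i$ lies in exactly two $(n-1)$-faces, namely as
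$\delta_0\delta_{i-1}=\delta_i\delta_0$. Consider the element of
$E_1^{n-2,s}(X\times\Delta^n)$ with component $a\in G_{n-2}(X)$ on this face and
$0$ on the others. Applying $d_1\circ d_1=0$ to it, and using \eqref{eq-d1} and
the induction hypothesis, gives
\[
0=\eps_{n,0}\,\eps_{n-1,i-1}\,a+\eps_{n,i}\,\eps_{n-1,0}\,a
 =\bigl((-1)^{i-1}\eps_{n,0}+\eps_{n,i}\bigr)\,\eps_{n-1,0}\,a\,.
\]
As $\eps_{n-1,0}$ is onto, the claim follows.

To conclude, let $\beta_0=\id$ and $\beta_n=\eps_{n,0}\,\beta_{n-1}$. By step 3,
$\beta_n:h^s(X)\to G_n(X)$ is a natural isomorphism. By \eqref{eq-d1} and
step 4,
\[
d_1\,\beta_{n-1}
=\sum_{i=0}^n(-1)^i\,\eps_{n,0}\,\partial_i^\ast\,\beta_{n-1}
=\beta_n\sum_{i=0}^n(-1)^i\partial_i^\ast\,.
\]
The maps $\beta_n$ are the required isomorphisms. \qed

\subsection{End of the proofs}

By propositions \ref{prop-hull} and \ref{prop-d1}, for any theory $h$ the
filtration of $\Omega$ gives a spectral sequence
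\[
E_1^{rs}\cong h^s(\Xi_\Delta^r)\;\Rightarrow\;h^{r+s}(\Omega)\,,
\qquad d_1=\sum_i(-1)^i\partial_i^\ast\,.
\]
The spaces $\Xi_\Delta^r$ are totally disconnected by lemma \ref{lem-trans}, so
fact (B) of section \ref{sec-app} applies to them.

{\bf Proof of theorem \ref{thm-SS}.} Take $h=K$. For $s$ odd the row
$E_1^{\ast s}$ vanishes. For $s$ even it consists of the groups
$C(\Xi_\Delta^r,\ZM)$, and its differential is $d_{PV}$ by proposition
\ref{prop-hull}. Hence
$E_2^{rs}\cong H^r_{PV}\bigl(\Bb_0;K^s(\Xi_\Delta)\bigr)$. By fact (D), the
limit $K^{r+s}(\Omega)$ is isomorphic to
$K_{r+s+d}\bigl(C(\Omega)\rtimes\RM^d\bigr)$. \qed

{\bf Proof of theorem \ref{thm-Cech}.} Take $h=\check{H}(\,\cdot\,;\ZM)$. The
row $s=0$ of page-$1$ is the PV complex, and all other rows vanish. Therefore
$\check{H}^r(\Omega;\ZM)\cong E_\infty^{r0}=E_2^{r0}
\cong H^r_{PV}\bigl(\Bb_0;C(\Xi_\Delta,\ZM)\bigr)$. \qed


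\section{Appendix: a reminder on cohomology theories}
\label{sec-app}

The standard results used above are stated here.

A {\em cohomology theory} means a sequence $(h^m)_{m\in\ZM}$ of homotopy
invariant contravariant functors from compact pairs to abelian groups. It is
required to have natural long exact sequences for triples, to take finite
disjoint unions to direct sums, and to satisfy {\em excision} in the following
form: a map $(Y,A)\to(Z,B)$ that sends $Y\setminus A$ bijectively onto
$Z\setminus B$ induces isomorphisms.

\begin{enumerate}[(A)]

\item Complex $K$-theory, $K^m(Y,A)=K_m\bigl(C_0(Y\setminus A)\bigr)$ with $m$
read modulo $2$, is a cohomology theory \cite{Bl98}. So is integer \v{C}ech
cohomology \cite[Chapters IX and X]{ES52}.

\item Let $X$ be compact and totally disconnected. Then, naturally in $X$,
\[
K^0(X)\cong C(X,\ZM)\cong\check{H}^0(X;\ZM)\,,
\]
while $K^1(X)=0$ and $\check{H}^m(X;\ZM)=0$ for $m\ne0$. Indeed $X$ is an
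inverse limit of finite sets, and both theories are continuous
\cite{Bl98,ES52}.

\item A filtration $\emptyset=Y^{-1}\subset Y^0\subset\cdots\subset Y^N=Y$ by
closed sets gives a spectral sequence with $E_1^{rs}=h^{r+s}(Y^r,Y^{r-1})$
\cite[Chapter XV, \S 7]{CE56}. The differential
$d_1:E_1^{r-1,s}\to E_1^{rs}$ is the coboundary of the triple
$(Y^r,Y^{r-1},Y^{r-2})$, and it is natural for maps that preserve filtrations.
The sequence is constant from page $N+1$ on. It converges to $h^\ast(Y)$, in the
sense that
\[
E_\infty^{rs}\cong F^rh^{r+s}(Y)/F^{r+1}h^{r+s}(Y)\,,\qquad
F^rh^m(Y)=\ker\bigl(h^m(Y)\to h^m(Y^{r-1})\bigr)\,.
\]

\item For a continuous action of $\RM^d$ on a $C^\ast$-algebra $A$, one has
$K_{m+d}(A\rtimes\RM^d)\cong K_m(A)$. This is the Thom-Connes isomorphism
\cite{Co81}, applied $d$ times.

\end{enumerate}


\end{document}
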